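\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rec}{\operatorname{rec}}

\title{External diffusion-limited aggregation on a spanning-tree-weighted random planar map is one-ended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_\infty$ be the infinite cluster of external diffusion-limited aggregation (DLA) on the infinite spanning-tree-weighted random planar map. We prove that a.s.\ the tree $X_\infty$ has exactly one end. This answers a question of Gwynne and Pfeffer (2019).

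Along the way, we prove that a.s.\ $X_\infty$ has $r^{d/2+o(1)}$ vertices within graph distance $r$ of the root, where $d$ is the volume growth exponent of the map.

The proofs use a monotone coupling between a uniform spanning tree of the map and a uniform spanning forest wired at the cluster. With it we show that the interior of the cluster freezes, and that the map has bottlenecks through which only one arm can pass.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the tree structure of \textbf{external diffusion-limited aggregation} (DLA), the growth model of Witten and Sander~\cite{WS}.

\begin{defn}[External DLA]
Let $G$ be an infinite recurrent graph on which harmonic measure from infinity exists, and let $X_0=\{v_0\}$ be a vertex. Given $X_m$, run a simple random walk from infinity until it hits $X_m$. We obtain $X_{m+1}$ by adding the last edge crossed, together with its other endpoint. We call this edge a \emph{particle}, and say that it \emph{attaches} to its endpoint in $X_m$. We put $X_\infty=\bigcup_m X_m$.
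\end{defn}

The cluster $X_\infty$ is an infinite tree. Its arms compete for harmonic measure, and a basic question is how many of them grow forever. On $\mathbb Z^2$ this is open, and so is the dimension of the cluster. See~\cite{Kes} for Kesten's bound on the radius and~\cite{DJ} for recent work on the lattice cluster. More is known on trees~\cite{BPP}, and for the Hastings--Levitov model HL(0), whose branches are described by coalescing Brownian motions~\cite{NT}. We work in the following random planar environment.

\begin{defn}
The \emph{uniform infinite spanning-tree-weighted random planar map} (UITM) $M$ is the local limit, around a uniform oriented edge, of planar maps with $n$ edges weighted by their number of spanning trees~\cite{She,Che}. We write $v_0$ for the root vertex and $B_r$ for the graph-distance ball of radius $r$ around $v_0$.
\end{defn}

The UITM is recurrent and has a harmonic measure from infinity~\cite[Sections 1.1 and 2.2]{GP}. There is a constant $d$ such that a.s.\ $\#B_r=r^{d+o(1)}$~\cite[Theorem 1.6]{DG}. Gwynne and Pfeffer proved that a.s.\ $X_m$ has diameter $m^{2/d+o(1)}$ in the metric of $M$~\cite[Theorem 1.4]{GP}. They asked whether $X_\infty$ is one-ended~\cite[Problem 8.2]{GP}. Our main result says that it is.

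\begin{thm}[One-endedness]\label{thm-end}
Almost surely, the infinite cluster of external DLA on the UITM has exactly one end.
\end{thm}

The diameter exponent does not control the infinite cluster. A ball may keep receiving particles long after the cluster has left it, and the bounds of~\cite{GP} do not even exclude that $X_\infty$ has positive density. To prove Theorem~\ref{thm-end} we must control this late growth, and doing so gives the dimension of $X_\infty$.

\begin{thm}[Dimension of the infinite cluster]\label{thm-dim}
Almost surely,
\[
\lim_{r\to\infty}\frac{\log\#(X_\infty\cap B_r)}{\log r}=\frac d2 .
\]
\end{thm}

The closest earlier work is~\cite{GP}, which builds on the description of DLA as reshuffled loop-erased random walk by Miller and Sheffield~\cite[Section 2.3]{MS}. Since then, Ang and Mithal~\cite{AM} have constructed a candidate scaling limit in its natural time parametrization, and Mithal~\cite{Mit} has studied the internal diameter of the cluster under invariance principles. Holden~\cite{Hol} and Holden and Yu~\cite{HY} have proved that tree-weighted maps converge to Liouville quantum gravity under conformal embeddings. We use none of these recent results, and we assume no invariance principle. Our arguments are specific to the UITM and say nothing about $\mathbb Z^2$.

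\subsection{Tool 1: A monotone coupling of two spanning trees}

The map obtained by cutting $M$ open along $X_m$ has an explicit law~\cite{MS,GP}. A uniform wired spanning forest $F_m$ of this \emph{cut map} is encoded by a simple random walk on $\mathbb Z^2$. A uniform spanning tree $T$ of $M$ is encoded by another such walk. Neither encoding says how the cut map sits inside $M$.

We connect them using the theorem of Feder and Mihail~\cite{FM}, which lets us arrange that $F_m\subset T$. Then short paths of $F_m$ are short paths of $T$, and short paths of the dual of $T$ remain short in the cut map. This gives estimates whose errors depend only on ratios of scales. The errors $m^{o(1)}$ of~\cite{GP} would be too large for us.

\subsection{Tool 2: Bottlenecks}

With probability about $K^{-2}$, the root lies in a region of volume $K^2k^2$ that is separated from infinity by a dual cycle of length about $k$. If two arms leave this region together, they split it into two large pockets. We show that the cut map has such a configuration with probability at most about $K^{-3}$. So, given the bottleneck, it is unlikely that two arms leave together.

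A second arm could still leave much later. The main work is to prove that the neck freezes after the first arm has passed through it.

\subsection{Outline}

Section~\ref{sec-comb} describes the two encodings. In Section~\ref{sec-cond} we state five estimates and deduce the theorems from them. We prove the estimates for the cut map in Section~\ref{sec-cut}, those for $M$ in Section~\ref{sec-tower}, and the freezing estimate in Section~\ref{sec-freeze}. Section~\ref{sec-open} lists open problems.

\subsection{Basic notation and terminology}

The constants $C,c>0$ may change from line to line. They may depend on the parameters $\Lambda,\Delta$ of Section~\ref{sec-cond}, but never on $j,k,m,K,N$. Scales $j,k$ are powers of two. We write $\osc$ for the maximum minus the minimum. For a real function $L$ and $s\le t$, we put
\[
d_L(s,t)=L_s+L_t-2\min_{[s,t]}L .
\]
Intervals consist of integer times, and $|I|$ is the number of steps in $I$. \emph{Dyadic intervals} have the form $[i2^l,(i+1)2^l]$ with $l\ge0$.

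Given which coordinate moves at each step, the coordinates of a simple random walk on $\mathbb Z^2$ are independent. Each makes at least a third of any $n$ given steps, except with probability $Ce^{-cn}$. We use this to multiply the standard one-dimensional ballot and local limit estimates~\cite{LL}.

\section{Two combinatorial properties of the UITM}\label{sec-comb}

\subsection{The Mullin bijection}

Let $T$ be a uniform spanning tree of $M$, conditionally independent of the DLA given $M$, and let $T_*$ be its dual tree. Both are one-ended, and we root them at infinity. The contour of $T$ visits each corner of $M$ once. Index the corners by $\mathbb Z$ in this order, with the root corner, at $v_0$, at time $0$. Let $v(t)$ and $f(t)$ be the vertex and face of corner $t$.

A step of the contour either runs along an edge of $T$, keeping the same face, or crosses an edge outside $T$, keeping the same vertex. Each edge is met twice. Define $\ZZ=(L,R)$ by $\ZZ_0=0$, changing $L$ at steps of the first kind and $R$ at steps of the second kind. The change is $+1$ when the edge is first met and $-1$ when it is met again. Then $\ZZ$ is a two-sided simple random walk which determines $(M,T)$~\cite{Mul,She,Che}, and
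\[
d_T(v(s),v(t))=d_L(s,t),\qquad d_{T_*}(f(s),f(t))=d_R(s,t).
\]

A \emph{hull} is a set $D\ni v_0$ consisting of a vertex and all its descendants in $T$. Hulls are nested. The corners of a hull form an interval $[a,b]\ni0$, an \emph{$L$-excursion}. Exactly one edge leaving $D$ belongs to $T$. The edges leaving $D$ are dual to a simple cycle $\partial D$, of length $p(D)=1+d_R(a,b)$. We let $D(n)$ be the smallest hull whose interval contains $[-n,n]$. Dually, the $R$-excursions containing $0$ correspond to the fundamental cycles of $T$ which surround the root corner. For a vertex set $U$, we let $\vol(U)$ be its number of corners.

The \emph{exterior} of a hull consists of the steps of $\ZZ$ outside $[a,b]$ and the two numbers $R_a-\min_{[a,b]}R$ and $R_b-\min_{[a,b]}R$. It determines the tree-decorated map obtained by contracting $D$ to a vertex and deleting the edges within $D$.

\subsection{Cutting along the DLA cluster}

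\begin{lem}\label{lem-couple}
For each $m$ we can construct an edge set $F_m\subset T\setminus X_m$ such that, given $(M,X_m)$, the union $X_m\cup F_m$ is a uniform spanning tree conditioned to contain $X_m$.
\end{lem}

\begin{proof}
On a finite graph, conditioning a uniform spanning tree to contain some edges makes the remaining edges stochastically smaller~\cite{FM}; see also~\cite[Chapters 4 and 10]{LP}. This passes to the limit along an exhaustion of $M$. Given $(M,X_m)$, the tree $T$ is uniform, so Strassen's theorem gives the coupling.
\end{proof}

The lemma has two consequences:
\begin{equation}\label{eq-paths}
\begin{gathered}
\text{each path in $F_m$ is a path in $T$;}\\
\text{each path in $T_*$ that crosses no edge of $X_m$ lies in the dual tree of $X_m\cup F_m$.}
\end{gathered}
\end{equation}

Now follow the contour of the one-ended tree $X_m\cup F_m$, with time $0$ at the first corner of the vertex of $X_m$ that is joined to infinity in $F_m$. Write $v^m(t)$ for the vertex at time $t$. Define $\ZZ^m=(L',R')$ as before, except that $L'$ changes by $-1$ at each of the $2m$ steps along $X_m$. We call these \emph{boundary steps}. They are the first $2m$ steps after time $0$ at which $L'$ reaches a new minimum. An \emph{arc} of length $\ell$ consists of $\ell$ cyclically consecutive boundary steps and their vertices.

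Let $d\PP'=(4/\deg v_0)\,d\PP$. Under this equivalent probability measure, $(M,v_0)$ is the local limit around a uniform vertex. Let $\mathsf Q$ be the law of a two-sided simple random walk conditioned on its step into time $0$ being $(1,0)$. Since the root corner is uniform among the corners at $v_0$, the $\PP'$-law of $\ZZ^0$ is $\mathsf Q$.

The next lemma is a form of~\cite[Lemmas 2.3 and 2.4]{GP}. We root at a uniform vertex in order to remove a degree bias at $v_0$.

\begin{lem}\label{lem-law}
For each $m$, the $\PP'$-law of $\ZZ^m$ is $\mathsf Q$.
\end{lem}

\begin{proof}
First replace $X_m$ by the first $m$ edges of the ray of $T$ from $v_0$, and $F_m$ by the rest of $T$. The steps of $\ZZ^0$ along the first $m+1$ edges of the ray delimit $2m+1$ pieces. These are independent of each other and of the rest of the walk. Each has the law of a walk stopped just before its first coordinate goes below its initial value; for the $m$ pieces at negative times, this follows by time reversal. The new encoding joins these pieces by steps $(-1,0)$, so it has law $\mathsf Q$.

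To compare with DLA, take a uniform quadruple consisting of a map with $n$ edges, a spanning tree, a vertex $v_0$ and a target corner. Cut along the first $m\ge1$ edges of the tree path from $v_0$ to the target, if this path is longer than $m$. This is a bijection onto maps with $n-m$ inner edges, a simple boundary of length $2m$, a wired spanning forest, and a target corner at an inner vertex. So the forest is uniform given the cut map and the target. By Wilson's algorithm, the next edge of the path is then distributed according to harmonic measure from the target. By induction on $m$, DLA with this target gives the same sub-probability law for the cut map and target, and hence for the cut map with a uniform forest.

Let $n\to\infty$. The first $m$ steps of DLA converge locally~\cite[Lemma 2.5]{GP}. The conditioned spanning trees converge locally, by recurrence. Their orientations towards the target also converge, because the limit is one-ended. So each finite piece of the encoding converges.
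\end{proof}

\section{Proof of main results conditional on five estimates}\label{sec-cond}

\subsection{Statements of the estimates}

The following definitions involve an absolute constant $\beta\in(0,1)$, a constant $\Lambda\ge2$ and a power of two $\Delta$. They will be supplied by Proposition~\ref{prop-tower}.

\begin{defn}
A function $\phi$ from the vertices of $M$ to $[0,1]$ is \emph{$j$-H\"older} if
\[
|\phi(x)-\phi(y)|\le\Lambda\,(d_T(x,y)/j)^\beta
\]
for all $x,y$, and $|\phi(x)-\phi(y)|\le\Lambda j^{-\beta}$ whenever $x,y$ share a face. For hulls $U\subset U'$, a \emph{$j$-cutoff} for $(U,U')$ is a $j$-H\"older function equal to $0$ on $U$ and to $1$ off $U'$.

We call $(U,U')$ a \emph{Harnack pair} if there are hulls $U\subset A\subset A'\subset U'$ for which three effective conductances are at most $\Lambda$: those in $M$ between $U$ and $A^c$ and between $A'$ and $(U')^c$, and that in the dual map between the faces meeting $A$ and the faces meeting $(A')^c$.
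\end{defn}

\begin{defn}
A \emph{ring at scale $j$} consists of hulls $U_j^0\subset\dots\subset U_j^4$ such that $(U_j^0,U_j^1)$ and $(U_j^3,U_j^4)$ have $j$-cutoffs, and $(U_j^1,U_j^2)$ and $(U_j^2,U_j^3)$ are Harnack pairs.

A \emph{$k$-tower with base $D$} is a family of rings at scales $j\in S\subset\{k\Delta^i:i\ge0\}$ such that:
\begin{itemize}
\item $D\subset U_j^0$, and $U_j^4\subset U_{j'}^0$ for $j<j'$;
\item $\vol(U_j^4\setminus D)\le\Lambda j^2$ for all $j\in S$;
\item $\#\{i<n:k\Delta^i\in S\}\ge3n/4$ for all $n\ge1$. In particular, $k\in S$.
\end{itemize}
\end{defn}

The existence of cutoffs and towers outside a hull depends only on its exterior.

\begin{prop}[Towers]\label{prop-tower}
There is $\beta\in(0,1)$ such that, for each $\delta>0$, there are $\Lambda,\Delta$ with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, for a set of $i$ of lower density at least $1-\delta$, and with $k=\Delta^i$, we have $\vol D(k^2)\le\Lambda k^2$, and each hull contained in $D(k^2)$ is the base of a $k$-tower.
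\item[(b)] For all large $j$, with probability at least $1-\delta$ there are hulls $D\subset D(j^2)\subset D'$ such that $j/\Lambda\le p(D)\le\Lambda j$, $\vol(D')\le\Lambda j^2$, and $(D(j^2),D')$ has a $j$-cutoff.
\end{enumerate}
\end{prop}

\begin{lem}[Oscillation]\label{lem-osc}
Fix $m\ge0$. The following bounds hold simultaneously for all $j$ and all $j$-H\"older $\phi$.
\begin{enumerate}
\item[(a)] For each dyadic interval $I\subset[0,\infty)$, or any dyadic interval if $m=0$, we have
\[
\osc_{v^m(I)}\phi\le\Lambda(\sqrt{|I|}/j)^\beta\xi_I ,
\]
where $\xi_I$ depends only on the steps of $\ZZ^m$ in $I$ and $\EE'[e^{c\sqrt{\xi_I}}]\le C$.
\item[(b)] Let $\ell,x\ge1$. Outside an event of $\PP'$-probability $C(1+m/\ell)e^{-x^{1/4}}$, the oscillation of $\phi$ on each arc of $X_m$ of length at most $\ell$ is at most $x(\ell/j)^\beta$.
\end{enumerate}
\end{lem}

\begin{prop}[Freezing]\label{prop-freeze}
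There is a constant $A$ such that the following holds for all large $K$ and all $k$, with $N_0=\lceil(\log K)^A\rceil$. On the event that there is a $k$-tower whose base has volume at most $K^2k^2$, choose one as a function of $(M,T)$. Let $\sigma=\min\{t:X_t\not\subset U_k^3\}$. Outside an event of $\PP'$-probability $K^{-10}$:
\begin{enumerate}
\item[(a)] $\sigma\le K^3k$;
\item[(b)] at most $N_0^Ck$ particles attach to $U_k^2$ during $(\sigma,2^{N_0}k]$;
\item[(c)] for each $N\ge N_0$, at most $ke^{-\sqrt N}$ particles attach to $U_k^2$ during $(2^Nk,2^{N+1}k]$.
\end{enumerate}
\end{prop}

For the last two estimates, fix a small rational $\ep>0$. Take $K$ large, with $K$ and $K^\ep$ powers of two, and put
\[
k'=K^\ep k,\qquad w=K^{3\ep}k,\qquad j_0=K^{1-\ep}k,\qquad V=K^{2-3\ep}k^2 .
\]

\begin{defn}
A hull $D$ is \emph{necked} if $k\le p(D)\le w$ and there are hulls $D\subset D_1\subset D_1'\subset D_2$ such that:
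\begin{enumerate}
\item[(N1)] $(D_1,D_1')$ has a $k'$-cutoff;
\item[(N2)] $D_2$ is the base of a $k$-tower, and $\vol(D_2\setminus D)\le K^{4\ep}k^2$;
\item[(N3)] the tower has a ring at a scale $j\in[k',K^{2\ep}k]$ such that, with $\widehat D=U_j^4$, the faces on $\partial D\cup\partial\widehat D$ are within $T_*$-distance $w$ of one another.
\end{enumerate}
The \emph{bottleneck event} $\mathcal B(k,K)$ is the event that there is a necked hull $D$ with $\vol(D)\le K^2k^2/2$, and a hull $D_0'\subset D$ such that $(D(j_0^2),D_0')$ has a $j_0$-cutoff.
\end{defn}

Being necked depends only on the exterior. On $\mathcal B(k,K)$ we have $\vol(\widehat D)\le K^2k^2$.

\begin{prop}[Bottlenecks]\label{prop-neck}
Let $\delta\le1/10$ and take $\Lambda,\Delta$ from Proposition~\ref{prop-tower}. If $\PP[\mathcal A]\ge4\delta$, then for all large $K$,
\[
\limsup_{k\to\infty}\PP[\mathcal A\cap\mathcal B(k,K)]\ge K^{-2-4\ep}.
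\]
\end{prop}

Let $\mathcal P_m$ be the event that, for $\ZZ^m=(L',R')$, there are times $a\le0\le b$ and $\tau,s_1,s_2\in[0,b]$ such that:
\begin{enumerate}
\item[(P1)] $b-a\le K^2k^2$ and $V\le s_2-s_1\le b-a-V$;
\item[(P2)] $L'_a=\min_{[a,0]}L'$, and $L'_t=\min_{[0,t]}L'$ for $t\in\{\tau,s_1,s_2,b\}$;
\item[(P3)] $L'_b=L'_a-2m$ and $L'_\tau,L'_{s_2}\ge-2m$;
\item[(P4)] $d_{R'}(a,b)$, $d_{R'}(a,\tau)$ and $d_{R'}(s_1,s_2)$ are at most $w$.
\end{enumerate}

\begin{prop}[Pockets]\label{prop-pocket}
There is an absolute constant $C_0$ such that, if $K$ is large and $k$ is large depending on $K$,
\[
\sum_{m\le2K^3k}\PP'[\mathcal P_m]\le kK^{-3+C_0\ep}.
\]
\end{prop}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm-end} assuming the five estimates]
Suppose the theorem fails, and root $X_\infty$ at $v_0$. For some $r$, the following event $\mathcal A$ has positive probability: $\deg v_0\le r$, and there are $x_1,x_2\in X_r$ which both have infinitely many descendants, neither being an ancestor of the other. Choose $\delta$ as in Proposition~\ref{prop-neck}, choose $\ep<1/(C_0+6)$, and take $K$ large. Put
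\[
\mathcal E=\mathcal A\cap\mathcal B(k,K)\cap\{X_r\subset D(j_0^2)\}.
\]
The probability of the last event tends to one as $k\to\infty$. So there are arbitrarily large $k$ with
\begin{equation}\label{eq-lower}
\PP'[\mathcal E]\ge r^{-1}K^{-2-4\ep}.
\end{equation}
Choose the objects in $\mathcal B(k,K)$ as functions of $(M,T)$, and let $\sigma$ be as in Proposition~\ref{prop-freeze}.

\medskip\noindent\textit{Step 1: both branches have left $D$ by time $\sigma$.}
Let $\phi$ be the cutoff in (N1), and let $\Phi(t)$ be its maximum over the descendants of $x_1$ in $X_t$. Suppose $n$ particles attach to $U_k^2$ during $(t,t']$, where $t\ge\sigma$. The descendants of $x_1$ added in this period form subtrees attached to older descendants. Follow the contour of one such subtree until it ends or first leaves $D_1'$. This is an arc of $X_{t'}$, and each of its edges attached to $D_1'\subset U_k^2$. So its length is at most $2n$. Since $\phi=1$ off $D_1'$, the increment $\Phi(t')-\Phi(t)$ is at most the largest oscillation of $\phi$ on an arc of $X_{t'}$ of length at most $2n$.

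Apply this to the periods in Proposition~\ref{prop-freeze}(b),(c). Use Lemma~\ref{lem-osc}(b) with $x=N_0^5$ for the first period and $x=N^5$ for the others. Periods without particles contribute nothing. Outside an event of probability $2K^{-10}$, we get $\sigma\le K^3k$ and
\[
\sup_t\Phi(t)-\Phi(\sigma)\le CK^{-\ep\beta}\Big(N_0^C+\sum_{N\ge N_0}N^5e^{-\beta\sqrt N}\Big)<1 .
\]
As $x_1$ has infinitely many descendants, $\sup_t\Phi(t)=1$. Hence $\Phi(\sigma)>0$, and $x_1$ has a descendant in $X_\sigma\setminus D$. The same holds for $x_2$. Let $\mathcal E'$ be the part of $\mathcal E$ on which these conclusions hold, so that $\PP'[\mathcal E\setminus\mathcal E']\le2K^{-10}$.

\medskip\noindent\textit{Step 2: regular times.}
Call $m\le2K^3k$ \emph{regular} if both of the following hold.
\begin{itemize}
\item Each $j$-H\"older function with $j\ge k'$ has oscillation less than $1$ on each arc of $X_m$ of length at most $2k+2$.
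\item Each $j_0$-H\"older function has oscillation less than $1/2$ on $v^m([s,s+V])$, for each $s\in[0,K^2k^2]$.
\end{itemize}
By Lemma~\ref{lem-osc}, each $m$ is regular except with probability $Ce^{-K^{c}}$, where $c$ may depend on $\ep$.

\medskip\noindent\textit{Step 3: on $\mathcal E'$, the event $\mathcal P_m$ occurs for each regular $m\in[\sigma,\sigma+k]$.}
We have $X_{\sigma-1}\subset U_k^3$, and at most $k+1$ particles have been added since. Regularity, applied to the outer cutoff of the ring in (N3), gives $X_m\subset\widehat D$. Since $F_m\subset T$, only one edge of $X_m\cup F_m$ leaves $\widehat D$. So the contour of this tree visits $\widehat D$ in an interval $[a,b]$ which contains time $0$ and all the boundary steps. The conditions on $a,b$ in (P1)--(P3) follow. The faces at times $a$ and $b$ lie on $\partial\widehat D$, and~\eqref{eq-paths} gives $d_{R'}(a,b)\le w$.

Some face on $\partial D$ borders an edge of $X_m$. Follow the $T_*$-path from the face at time $a$ towards it, and stop at the first face bordering $X_m$. This face is visited at the end $\tau$ of a boundary step. By (N3) and~\eqref{eq-paths}, $d_{R'}(a,\tau)\le w$.

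By Step 1, $X_m$ contains a simple path through $x_1$ with both ends outside $D$. Stop each half of it at its first exit from $D$. Let $c_1,c_2$ be the times of two corners at $x_1$ on opposite sides of this path.

The complement of $X_m$ in the sphere is a disc, and the arcs of $\partial D$ between consecutive crossings of $X_m$ are disjoint crosscuts of it. The regions they bound lie alternately inside and outside $\partial D$. The corners $c_1,c_2$ lie in distinct inside regions. So at least two crosscuts separate them, and one of these does not cross the edge of $T$ that leaves $D$. This crosscut is a path in $T_*$. It joins two boundary steps, which end at times $s_1<s_2$. By~\eqref{eq-paths}, $d_{R'}(s_1,s_2)\le p(D)\le w$. Exactly one of $c_1,c_2$, say $c_1$, lies in $[s_1,s_2)$.

Let $\phi_0$ be the $j_0$-cutoff in $\mathcal B(k,K)$. It vanishes at $x_1$. It equals $1$ off $D$, and it exceeds $1/2$ at $v^m(s_1)$ and $v^m(s_2)$, because these vertices share a face with a vertex outside $D$. By regularity, $[c_1,c_1+V]\subset[s_1,s_2]$ and $[c_2,c_2+V]\subset[a,b]\setminus[s_1,s_2]$. This completes (P1). The remaining conditions hold because $\tau,s_1,s_2$ are ends of boundary steps.

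\medskip\noindent\textit{Step 4: counting times.}
On $\mathcal E'$, at least $k$ times $m\le2K^3k$ are either irregular or satisfy $\mathcal P_m$. Taking expectations,
\[
k\,\PP'[\mathcal E']\le kK^{-3+C_0\ep}+CK^3ke^{-K^c}.
\]
For large $K$ this contradicts~\eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dim} assuming the five estimates]
The lower bound follows from the diameter exponent in~\cite[Theorem 1.4]{GP}. For the upper bound, fix a small $\delta>0$ and let $r$ range over powers of two. By Proposition~\ref{prop-tower}(a), a.s.\ for all large $r$ there is a scale $k\in[r^{d/2+\delta},r^{d/2+C_1\delta}]$ with a $k$-tower whose base has volume at most $\Lambda k^2$. Here $C_1$ is absolute. Apply Proposition~\ref{prop-freeze} with $K=k^\delta$, and use the Borel--Cantelli lemma. For large $r$, at most $2k^{1+3\delta}$ particles ever attach to $U_k^2$. It therefore suffices to show that $B_{2r}\subset U_k^1$ for large $r$.

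Let $\ell\asymp r^{d/2}$ be a power of two. Consider the cells $v^0(I)$, for dyadic intervals $I\subset[-4\Lambda k^2,4\Lambda k^2]$ of length $\ell^2$. They cover $U_k^1$. By Borel--Cantelli, a.s.\ they have the following properties, uniformly as $r\to\infty$.
\begin{itemize}
\item Each has graph diameter at most $r^{1+o(1)}$. Indeed, by~\cite[Theorem 3.1]{GP}, the submap traced in $n$ steps has diameter at most $n^{1/d+\zeta}$ with superpolynomially high probability, for each $\zeta>0$.
\item Each $I$ contains at least $\ell^2/5$ first visits to vertices.
\item The cutoff $\phi$ for $(U_k^0,U_k^1)$ has oscillation at most $(\ell/k)^\beta r^{o(1)}$ on each cell, by Lemma~\ref{lem-osc}(a).
\end{itemize}
Suppose a path of length $2r$ from $v_0$ leaves $U_k^1$. Along it $\phi$ goes from $0$ to $1$, in increments of at most $\Lambda k^{-\beta}$. So it meets at least $r^{\beta\delta-o(1)}$ cells. A ball of radius $r^{1+o(1)}$ then contains $r^{d+\beta\delta-o(1)}$ vertices, contrary to the definition of $d$. Finally let $\delta\to0$.
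\end{proof}

\section{Estimates for the cut map}\label{sec-cut}

In this section we work under $\PP'$ and write $\ZZ^m=(L',R')$. By Lemma~\ref{lem-law}, this is a simple random walk apart from one conditioned step.

\subsection{Oscillation of H\"older functions}

\begin{proof}[Proof of Lemma~\ref{lem-osc}]
Call a step in an interval $I$ a \emph{record} if it takes $L'$ below all its earlier values in $I$. Let $\rec(I)$ be the number of records. Let $\varrho_I$ be the largest pseudometric on $I$ such that
\[
\varrho_I(s,t)\le1\ \text{ if }d_{R'}(s,t)=0,\qquad
\varrho_I(s,t)\le d_{L'}(s,t)^\beta\ \text{ if no record lies between $s$ and $t$.}
\]
Let $W(I)$ be its diameter. In the first case $v^m(s)$ and $v^m(t)$ share a face. In the second case no boundary step lies between $s$ and $t$, so these vertices are joined by a path of length $d_{L'}(s,t)$ in $F_m\subset T$. Hence $\osc_{v^m(I)}\phi\le\Lambda j^{-\beta}W(I)$. Put
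\[
\xi_I=|I|^{-\beta/2}W(I)+|I|^{-1/2}\rec(I).
\]
A record of $I$ is a record of each subinterval containing it. So $W$ and $\rec$ are subadditive, and for each partition of $I$ into intervals $J$,
\begin{equation}\label{eq-subadd}
\xi_I\le\sum_J(|J|/|I|)^{\beta/2}\xi_J .
\end{equation}

\medskip\noindent\textit{Step 1: distance between the endpoints.}
Let $I=[0,2^l]$. Let $\mathcal R$ be the set of $t\in I$ at which $R'_t$ equals $\min_{[0,t]}R'$ or $\min_{[t,2^l]}R'$. It contains both endpoints, and its consecutive elements are at $\varrho_I$-distance at most $1$. Call a dyadic interval $J\subset I$ \emph{critical} if it meets $\mathcal R$ and contains a record of $I$. Let $Y_s$ be the number of critical intervals of length $2^{l-s}$.

Consider the $\varrho_I$-distance between the first and last points of $\mathcal R\cap J$. If $J$ is not critical, it is at most $(2\osc_JL')^\beta$. If $J$ is critical, it is at most $1$ plus the sum of the corresponding distances for its two halves, and at most $1$ if $|J|=1$. Hence, with $Y_{-1}=1$,
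\begin{equation}\label{eq-ends}
\varrho_I(0,2^l)\le C\sum_{s=0}^l(Y_{s-1}+Y_s)\Big(1+\max_{|J|=2^{l-s}}\osc_JL'\Big)^\beta .
\end{equation}

Fix $s$, and take $p$ intervals of length $2^{l-s}$ in increasing order. Let $g_0,\dots,g_p$ be one plus the numbers of intervals in the gaps before, between and after them. A record in one of them is also a record relative to the start of the preceding gap. So the ballot estimate shows that all of them contain records and forward minima of $R'$ with probability at most $C^p\prod_{i<p}g_i^{-1}$. With backward minima of $R'$ instead, the bound is $C^p(g_0g_p)^{-1/2}\prod_{0<i<p}g_i^{-1}$. Summing over the gaps gives $\|Y_s\|_p\le Cp(s+1)$.

The maximum in~\eqref{eq-ends} has $L^p$ norm at most $C(p+s)2^{(l-s)/2}$. By Cauchy--Schwarz, $\|\varrho_I(0,2^l)\|_p\le Cp^2|I|^{\beta/2}$.

\medskip\noindent\textit{Step 2: the diameter.}
Each point of $I$ is joined to $0$ by using at most one dyadic interval of each length. So for $p\ge4/\beta$,
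\[
\|W(I)\|_p\le Cp^2|I|^{\beta/2}\sum_{s\ge0}2^{s/p-s\beta/2}\le Cp^2|I|^{\beta/2}.
\]
Since $|I|^{-1/2}\rec(I)$ has Gaussian tails, this proves (a).

\medskip\noindent\textit{Step 3: arcs.}
We use the covering argument of~\cite[Proposition 3.3]{GP}. We may assume that $\ell$ is a power of two. Fix an arc of length $\ell$ which does not wrap around time $0$. Starting from its first time, take an interval of $\ell^2$ steps, wait until $L'$ is at its running minimum, and repeat. While the arc lasts, each new interval starts at a vertex visited in the previous one. The variables $\xi$ of these intervals are i.i.d., and each interval has conditional probability at least $c$ of completing the arc. So the oscillation on the arc is at most $\Lambda(\ell/j)^\beta\Xi$, where $\Xi$ is the sum of these variables and $\PP'[\Xi>x]\le Ce^{-cx^{1/3}}$. We can fix $C(1+m/\ell)$ such arcs so that every arc of length at most $\ell$ is covered by three of them. This proves (b).
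\end{proof}

\subsection{The number of particles at a given scale}

Part (b) of the next lemma is the key to freezing. At most scales, its bound does not deteriorate as time goes on.

\begin{lem}\label{lem-mass}
Fix $\zeta>0$, let $N$ be large, and let $m=2^Nk$. Outside an event of probability $Ce^{-cN}$, the following hold, with constants which may depend on $\zeta$.
\begin{enumerate}
\item[(a)] If $k\le j\le m$ and $\phi$ is $j$-H\"older, then at most $N^C\vol\{\phi<1\}/j$ edges of $X_m$ meet $\{\phi=0\}$.
\item[(b)] Let $S$ be any set of scales in $[2^{N/2}k,m]$. For $j\in S$, let $U_j\subset U_j'$ be hulls with a $j$-cutoff, such that $\vol(U_j')\le2\Lambda j^2$ and $U_j$ increases with $j$. Then for all but $\zeta N$ of these scales, at most $Cj$ edges of $X_m$ meet $U_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Except with probability $C2^{-N}$, all boundary steps lie in $I_0=[0,2^{4N}k^2]$. Each interval $I\subset I_0$ contains at most $\sqrt{|I|}\,\xi_I$ of them.

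(a) By a union bound, we may assume that $\xi_I\le N^3$ for all dyadic $I\subset I_0$ with $|I|\ge2^{-N}k^2$. Use intervals of length $\ell\asymp j^2N^{-7/\beta}$. If $v^m(I)$ meets $\{\phi=0\}$, then it lies in $\{\phi<1\}$. So there are at most $\vol\{\phi<1\}/\ell$ such intervals, each with at most $N^3\sqrt\ell$ boundary steps. If $j^2<N^{7/\beta}$, the claim is trivial, since the number of edges is at most the volume.

(b) \textit{Step 1: a Peierls bound.}
Let $\mathcal T$ be a set of $s$ dyadic subintervals of $I_0$, of lengths at least $2$, which is closed under taking dyadic ancestors. The children of its members that do not belong to $\mathcal T$ partition $I_0$ into $s+1$ intervals $J$. The variables $\xi_J$ are independent, and by~\eqref{eq-subadd},
\[
\sum_{I\in\mathcal T}\sqrt{\xi_I}\le\sum_J\sqrt{\xi_J}\sum_{I\supset J}(|J|/|I|)^{\beta/4}\le C\sum_J\sqrt{\xi_J}.
\]
There are at most $4^s$ such sets $\mathcal T$. By Chernoff's bound, there is an absolute constant $C_2$ such that, except with probability $e^{-N}$,
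\begin{equation}\label{eq-peierls}
\sum_{I\in\mathcal T}\sqrt{\xi_I}\le C_2(\#\mathcal T+N)\qquad\text{for all }\mathcal T.
\end{equation}

\textit{Step 2: choosing $\mathcal T$.}
Let $\theta$ be a small power of two and $n=\lceil4\Lambda/\theta\rceil$. Let $\mathcal I_j$ be the set of dyadic $I\subset I_0$ of length $\theta j^2$ such that $v^m(I)$ meets $U_j$. Going through $S$ in increasing order, select $\min(n,\#\mathcal I_j)$ members of $\mathcal I_j$, including the ancestors of all earlier selections. This is possible because $U_j$ increases. Let $\mathcal T$ consist of the selected intervals and their ancestors. It has at most $n$ members of each length, so $\#\mathcal T\le4nN$. The sum in~\eqref{eq-peierls} is therefore at most $5C_2nN$.

If $I\in\mathcal I_j$ and $\xi_I<\theta^{-\beta/2}/\Lambda$, then $v^m(I)\subset U_j'$. By the volume bound, there are at most $n/2$ such $I$. So each scale with $\#\mathcal I_j\ge n$ contributes at least $n\theta^{-\beta/4}/(2\sqrt\Lambda)$ to the sum. For small $\theta$, there are at most $\zeta N/2$ such scales. At the other scales $\mathcal I_j\subset\mathcal T$, and all but $\zeta N/2$ of them have $\sum_{I\in\mathcal I_j}\sqrt{\xi_I}\le10C_2n/\zeta$. At these scales, the intervals in $\mathcal I_j$ contain at most $Cj$ boundary steps.
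\end{proof}

\subsection{Pockets}

\begin{proof}[Proof of Proposition~\ref{prop-pocket}]
Divide time into cells of $k^2$ steps. Write $\lesssim$ for an inequality up to a factor $K^{O(\ep)}$ with an absolute exponent. We may assume that, within $[-2K^2k^2,2K^2k^2]$, each coordinate makes at least a third of the steps in each cell and has oscillation at most $w\sqrt n$ on any $n$ consecutive cells. The exceptional event contributes at most $CK^3k\,(e^{-K^c}+o_k(1))$ to the sum. We condition on which coordinate moves at each step, so that $L'$ and $R'$ are independent.

Put $P=[s_1,s_2]$. If $\tau\in P$, replace $\tau$ by $s_1$. Then $R'_a,R'_\tau,R'_b$ are within $3w$ of $\min_{[a,b]}R'$, and $R'_{s_1},R'_{s_2}$ are within $w$ of $\min_PR'$. Round the five times to multiples of $k^2$, which causes errors $O(w)$.

Let $P$ have $n$ cells, and delete it from the time axis. On the reduced axis, measured in cells, let $a,\tau,b$ be at $-x,\,y,\,y+u$, and let $P$ be inserted at $z\in[0,y+u]$. All parameters are $O(K^2)$. With $V'=V/(2k^2)$, we have $n\ge V'$ and $x+y+u\ge V'$. Below, negative powers of a parameter $t$ are read as powers of $1+t$, and likewise $u$ as $1+u$.

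On $n$ cells, a walk has a given endpoint within $O(w)$ of its minimum with probability $\lesssim n^{-1/2}$. It has both endpoints there with probability $\lesssim n^{-3/2}$. Apply the second bound to $R'$ on $P$ and on the reduced intervals $[-x,y]$ and $[y,y+u]$. These use disjoint steps, so the conditions on $R'$ have probability
\[
\lesssim n^{-3/2}(x+y)^{-3/2}u^{-3/2}.
\]

By (P2), $L'$ ends near its minimum on $P$ and on each of the three pieces into which $y$ and $z$ divide $[0,y+u]$. The sum over $z$ of the resulting bounds is
\[
\lesssim n^{-1/2}(y^{-1/2}+u^{-1/2})\lesssim Kn^{-1/2}(yu)^{-1/2}.
\]
On $[a,0]$, the walk $L'$ starts near its minimum. By (P3), its total rise there is
\[
-L'_a\le L'_{\max(\tau,s_2)}-L'_b=O(w\sqrt u).
\]
These two conditions on $[a,0]$ have probability $\lesssim x^{-1/2}\min(1,u/x)$. Also
\[
\sum_{x+y=s}x^{-1/2}\min(1,u/x)\,y^{-1/2}\le C\min(1,\sqrt{u/s}).
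\]
So the expected number of parameter choices satisfying all these conditions is
\[
\lesssim K\sum_{n\ge V'}n^{-2}\sum_{s+u\ge V'}s^{-3/2}u^{-2}\min(1,\sqrt{u/s})\lesssim K(V')^{-2}\lesssim K^{-3}.
\]
The law of $\ZZ^m$ does not depend on $m$, so we may evaluate all the events $\mathcal P_m$ on a single walk. Since $2m=L'_a-L'_b$, each parameter choice accounts for at most $O(w)\lesssim k$ values of $m$.
\end{proof}

\section{Towers and bottlenecks}\label{sec-tower}

In this section we work under $\PP$.

\subsection{The interior of a hull}

\begin{lem}\label{lem-interior}
For each $p$, the expected number of hulls with $p(D)=p$ is at most $C$.

Next, consider a property of hulls which depends only on the exterior and which forces $p(D)^2\le n_0$. Let $D$ be the largest hull with this property, if there is one. Conditionally on its exterior, the probability that $\vol(D)-1\in[n_0,2n_0]$ is at least $c\,p(D)^2/n_0$. Conditionally also on this event, each $[0,1]$-valued function $g$ of the steps in $[-\theta n_0,\theta n_0]$ has mean $\EE[g]+o(1)$. The error tends to zero as $\theta\to0$, uniformly in $g$ and in large $n_0$.
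\end{lem}

\begin{proof}
Fix $u,u'\ge0$ and put $p=u+u'+1$. Let $q_n$ be the probability that an $n$-step walk satisfies $L\ge0$, $L_n=0$, $\min R=-u$ and $R_n=u'-u$. By the reflection principle and the local limit theorem,
\[
q_n\le Cp\,(n+1)^{-3}e^{-cp^2/(n+1)},
\]
and $q_n\ge cp\,n^{-3}$ when $n\ge p^2$ has the parity of $u+u'$. Thus $\sum_n(n+1)q_n\le C/p$. The factor $n+1$ counts the positions of time $0$. As there are $p$ pairs $(u,u')$, the first claim follows. In particular, the largest hull in the second claim is well defined.

The exterior of a hull determines the exteriors of all larger hulls. So the selection of $D$ does not depend on its interior. Given the exterior, the interior is therefore a path of the above kind with a marked time, chosen with weight $4^{-n}$. The bounds on $q_n$ give the second claim.

Now condition on $n\in[n_0,2n_0]$. The marked time is uniform and independent of the path. For fixed $\zeta>0$, the steps in $[\zeta n,(1-\zeta)n]$ have density at most $C(\zeta)$ with respect to free steps. Indeed, given these steps, the conditions on $L$ have probability at most $C(\zeta)n^{-3/2}$. Those on $R$ have probability at most
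\[
C(\zeta)\big(pn^{-3/2}+p^2n^{-2}\big)\le C(\zeta)pn^{-3/2},
\]
where the two terms correspond to the minimum being attained in an end piece or in the middle. For a free walk, the average of the shifts of $g$ over $[2\zeta n,(1-2\zeta)n]$ has mean $\EE[g]$ and variance $O(\theta)$. So the conditional mean of $g$ is $\EE[g]+O(\zeta+C(\zeta)\sqrt\theta)$. Let $\theta\to0$ and then $\zeta\to0$.
\end{proof}

\subsection{Input from Liouville quantum gravity}

Let $Z=(Z^1,Z^2)$ be a two-sided planar Brownian motion, and put $d_Z=\min(d_{Z^1},d_{Z^2})$. By the mating-of-trees theorem~\cite[Theorems 1.9 and 1.11]{DMS}, $Z$ determines a continuous space-filling curve $\eta:\mathbb R\to\mathbb C$, up to rotation and dilation and compatibly with Brownian scaling. It is a space-filling SLE$_8$ parametrized by the area of a $\sqrt2$-quantum cone. We use only the following facts: $\eta(0)=0$; $|\eta(t)|\to\infty$ as $|t|\to\infty$; $\eta(s)=\eta(t)$ when $d_Z(s,t)=0$; and $\eta$ is a.s.\ locally H\"older with some deterministic exponent $q\in(0,1)$. The last fact follows from the polynomial bound on cell diameters in~\cite[Lemma 2.4]{GHS}, Borel--Cantelli and scaling. Put $\beta=q/2$.

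\begin{lem}\label{lem-eta}
Almost surely, on each bounded time interval, $|\eta(s)-\eta(t)|$ is at most a random constant times $d_Z(s,t)^{2\beta}$.
\end{lem}

\begin{proof}
Suppose $d_{Z^1}(s,t)\le\zeta$, with $\zeta$ a small power of two. Consider the times in $[s,t]$ at which $Z^1$ equals its minimum since $s$ or its minimum until $t$. The curve takes equal values at the two ends of each gap of this set. On the set, $Z^1$ is within $\zeta$ of $\min_{[s,t]}Z^1$.

Whenever $Z^1$ is within $3\zeta$ above a level, it has probability at least $c$ of falling below that level in the next $\zeta^2$ units of time. Take a union bound over starting times in $\zeta^2\mathbb Z$ and levels in $\zeta\mathbb Z$, and apply Borel--Cantelli. For small $\zeta$, the set is covered by $O(\log(1/\zeta))$ intervals of length $\zeta^2$, uniformly in $s,t$. So $|\eta(s)-\eta(t)|=O(\zeta^{2q}\log(1/\zeta))$. The same argument applies to $Z^2$.
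\end{proof}

As in~\cite{GHS}, we couple $\ZZ$ with $Z$, choosing the variance of $Z$ to match. We arrange that a.s.\ $\max_{[-n,n]}|\ZZ-Z|=O(\log n)$. This is the theorem of~\cite{KMT}, applied to the independent walks $L+R$ and $L-R$.

\subsection{Construction of towers}

\begin{proof}[Proof of Proposition~\ref{prop-tower}]
Let $\delta'$ be much smaller than $\delta$, and let $\Gamma$ be a large power of two. For a scale $j$, put $W_l=[-\Gamma^lj^2,\Gamma^lj^2]$. Let $G_j$ be the event that the following hold.
\begin{enumerate}
\item[(i)] For $0\le l\le6$, each coordinate of $Z$ falls at least $3j$ below its minimum over $W_l$, in both the left and the right half of $\frac14W_{l+1}$.
\item[(ii)] With $r_j=\max_{W_1}|\eta|$, we have $|\eta|\ge2r_j$ off $W_2$.
\item[(iii)] On $W_4$, each coordinate has oscillation at most $\Lambda_1j$, and $|\eta(s)-\eta(t)|\le\Lambda_1r_j(d_Z(s,t)/j)^{2\beta}$.
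\end{enumerate}
The probability of $G_j$ does not depend on $j$. It exceeds $1-\delta'$ if we choose $\Gamma$ and then $\Lambda_1$ large. Brownian scaling is ergodic, so a.s.\ $G_j$ holds for a set of $j\in\{\Gamma^{3i}:i\ge0\}$ of density at least $1-\delta'$.

On $G_j$, for large $j$, property (i) holds for $\ZZ$ with $2j$ in place of $3j$. So for each $l\le6$ and each coordinate, at least $j$ excursions contain $W_l$ and lie in $\frac14W_{l+1}$. Call $(D(j^2),D(\Gamma^6j^2))$ the \emph{block} at scale $j$. The intervals of its two hulls lie in $W_1$ and $W_7$.

\medskip\noindent\textit{Step 1: cutoffs.}
On $G_j$, define
\[
\phi(x)=\min_{t:\,v(t)=x}\ \min\big(1,(|\eta(t)|/r_j-1)_+\big).
\]
This vanishes on the inner hull and equals $1$ off the outer hull. Suppose $\phi(x)<\phi(y)$. The minimum for $x$ is attained at a time in $W_2$, and by (i) all visits to $x$ lie in $W_3$. If $d_T(x,y)\le j$, or if $y$ shares a face with $x$, then (i) also places the relevant visit to $y$ in $W_4$. By (iii) and the coupling, $\phi(y)-\phi(x)$ is at most $C((d_T(x,y)+\log j)/j)^{2\beta}$ in the first case and $C(j^{-1}\log j)^{2\beta}$ in the second. So $\phi$ is a $j$-cutoff if $\Lambda$ is large.

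This gives (b), apart from the hull $D$. For a small $c'>0$, with probability $1-\delta'$ at least $c'j$ hulls have their intervals in $[-j^2,j^2]$, and all of them have $p(D)\le\Lambda j$. By Lemma~\ref{lem-interior}, the expected number of hulls with $p(D)<j/\Lambda$ is at most $Cj/\Lambda$. Markov's inequality completes the proof of (b).

\medskip\noindent\textit{Step 2: conductances.}
Among the fundamental cycles of $T$ surrounding the root corner, let $\mathcal C_j$ be the first that encloses at least $\Gamma^2j^2$ corners. Let $\mathcal C_j'$ be the last that encloses at most $\Gamma^5j^2$. Suppose they exist, are vertex-disjoint, and $\mathcal C_j'$ is the outer one. Let $\mathsf R_j$ be the effective resistance between them. In the annulus between them, with each cycle contracted to a vertex, $T$ induces a spanning tree. Put
\[
\mathsf Y_j=\sum_e\frac1{\#\operatorname{cut}(e)},
\]
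where $e$ ranges over the tree path between the two contracted vertices, and $\operatorname{cut}(e)$ is the fundamental cut of $e$. In all other cases put $\mathsf Y_j=\mathsf R_j=0$.

Condition on $M$, on all these cycles for $j\in\{\Gamma^{3i}\}$, and on $T$ outside the annuli. Changing the tree within an annulus changes no fundamental cycle inside $\mathcal C_j$ or outside $\mathcal C_j'$. So it does not change which cycles are selected, and the trees in the annuli are conditionally independent and uniform.

By Kirchhoff's formula, $\mathsf R_j$ is the number of two-component spanning forests separating the two contracted vertices, divided by the number of spanning trees. Such a forest extends to a tree in as many ways as its cut has edges. So the conditional mean of $\mathsf Y_j$ is $\mathsf R_j$. By Markov's inequality and the strong law, for each $\zeta>0$ the scales with $\mathsf Y_j\ge\zeta$ and $\mathsf R_j<\zeta\delta'$ a.s.\ have upper density at most $\delta'$.

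On $G_j$, for large $j$, the interval of $\mathcal C_j$ lies between $W_1$ and $W_3$, and that of $\mathcal C_j'$ lies between $W_4$ and $W_5$. At least $j$ hulls have intervals between $W_3$ and $\frac14W_4$. Each contains $\mathcal C_j$ and is disjoint from $\mathcal C_j'$. So the tree edge leaving it appears in $\mathsf Y_j$, with a cut of size at most $3\Lambda_1j$. Hence $\mathsf Y_j\ge1/(3\Lambda_1)$. Both cycles separate the inner hull of the block from the complement of the outer hull. So, for a set of scales of lower density $1-2\delta'$, the conductance across the block is at most $3\Lambda_1/\delta'$.

Exchanging the roles of $L$ and $R$ bounds in the same way the dual conductance between the faces meeting the inner hull and those meeting the complement of the outer hull.

\medskip\noindent\textit{Step 3: rings and towers.}
The blocks with a cutoff, both conductance bounds, and outer volume at most $3\Gamma^7j^2$ have lower density at least $1-3\delta'$. Eight consecutive such blocks form a ring: one for each cutoff and three for each Harnack pair. Put $\Delta=\Gamma^{24}$ and enlarge $\Lambda$. Then, for a set of $i$ of lower density at least $1-24\delta'$, there is a ring at scale $j=\Delta^i$ with $U_j^0=D(j^2)$, $U_j^4=D(\Delta^2j^2)$ and $\vol(U_j^4)\le\Lambda j^2$.

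We finish with the covering argument behind Pliss's lemma. Call $i$ bad if it starts an interval of indices in which more than a quarter have no ring. Working from left to right, cover the bad indices by disjoint intervals of this kind. This shows that they have upper density $O(\delta')$. Every other index satisfies (a).
\end{proof}

\subsection{Construction of bottlenecks}

\begin{proof}[Proof of Proposition~\ref{prop-neck}]
By Proposition~\ref{prop-tower} and Fatou's lemma, there are arbitrarily large $k$ for which, with probability at least $1/2$, some hull $D_2$ with $k/\Lambda\le p(D_2)\le\Lambda k$ is the base of a $k$-tower. Fix such a $k$. Apply Lemma~\ref{lem-interior} to the largest such hull, with $n_0=K^{3\ep}k^2$. Let $g$ be the indicator of the event in Proposition~\ref{prop-tower}(b) at scale $k'$. It depends on a window of length $O(k'^2)$, which is $o(n_0)$ as $K\to\infty$. So with probability at least $cK^{-3\ep}$ there are hulls $D\subset D_1\subset D_1'\subset D_2$ satisfying (N1), (N2) and $k\le p(D)\le w$, with $\vol(D_2)\le K^{4\ep}k^2$.

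By its density condition, the tower has a ring at a scale in $[k',K^{2\ep}k]$. Its outer hull has volume at most $CK^{4\ep}k^2$. The oscillation of $R$ over $[-CK^{4\ep}k^2,CK^{4\ep}k^2]$ exceeds $w/2$ with probability at most $Ce^{-cK^{2\ep}}$. If it does not, then (N3) holds. Thus a necked hull exists with probability at least $cK^{-3\ep}$.

Choose a $[0,1]$-valued function $\chi$ of finitely many steps of $\ZZ$, not depending on $k$, with $\EE|\chi-\PP[\mathcal A\mid\ZZ]|\le K^{-5}$. Let $g$ be $\chi$ times the indicator of the event in Proposition~\ref{prop-tower}(b) at scale $j_0$. Then $\EE[g]\ge2\delta$, and for large $k$ the function $g$ depends on a window of length $O(j_0^2)$. Apply Lemma~\ref{lem-interior} to the largest necked hull, with $n_0=K^2k^2/8$. This gives $\EE[\chi\,\mathbf 1_{\mathcal B(k,K)}]\ge c\delta K^{-2-3\ep}$. Replacing $\chi$ by $\mathbf 1_{\mathcal A}$ costs at most $K^{-5}$.
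\end{proof}

\section{Proof of the freezing estimate}\label{sec-freeze}

\subsection{Harnack pairs}

\begin{lem}\label{lem-harnack}
Let $(U,U')$ be a Harnack pair, and let $u\ge0$ be superharmonic on $U'\setminus U$. There is a circuit in $U'\setminus U$, separating $U$ from $(U')^c$, on which $\max u\le C\min u$.
\end{lem}

\begin{proof}
We use Moser's logarithmic estimate. There are finitely many circuits, so we may assume $u>0$. The two primal conductance bounds give a function $\psi$, supported in $U'\setminus U$ and equal to $1$ on $A'\setminus A$, with Dirichlet energy at most $2\Lambda$. By superharmonicity,
\[
0\le\sum_{xy}(u_x-u_y)\Big(\frac{\psi_x^2}{u_x}-\frac{\psi_y^2}{u_y}\Big).
\]
Each term is at most $(\psi_x-\psi_y)^2$. If $\psi_x=\psi_y=1$, it is at most $-(\log u_x-\log u_y)^2$. So $\log u$ has energy at most $2\Lambda$ on the edges within $A'\setminus A$.

Take a function $h$ on faces, with energy at most $\Lambda$, equal to $0$ on the faces meeting $A$ and to $1$ on those meeting $(A')^c$. For each $s\in(0,1)$, the boundary of $\{h\le s\}$ lies in $A'\setminus A$ and contains a separating circuit. By Cauchy--Schwarz, the total variation of $\log u$ along this boundary, averaged over $s$, is at most $\sqrt2\Lambda$.
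\end{proof}

Let $\omega_t(U)$ be the conditional probability that particle $t+1$ attaches to $U$. Let $H_t(U)$ be the probability that a walk from infinity hits $U$ no later than it hits $X_t$. Then $\omega_t(U)\le H_t(U)$, and $H_t(U)$ is non-increasing in $t$.

\begin{lem}\label{lem-two}
For each ring,
\begin{align}
H_t(U_j^2)&\le C\,\omega_t(U_j^3\setminus U_j^2)&&\text{if }X_t\not\subset U_j^3,\label{eq-beurling}\\
H_{t'}(U)&\le C\,H_{t'}(U_j^2)\,H_t(U)&&\text{if }U\cup X_t\subset U_j^1\text{ and }t\le t'.\label{eq-submult}
\end{align}
In particular, $H_t(U_j^2)\le C\omega_t(U_j^3)$ for all $t$.
\end{lem}

\begin{proof}
For~\eqref{eq-beurling}, let $u(z)$ be the probability that a walk from $z$ first hits $X_t$ in $U_j^3\setminus U_j^2$. This function is superharmonic on $U_j^3\setminus U_j^2$. The circuit of Lemma~\ref{lem-harnack} meets $X_t$, so $u\ge1/C$ on it. A walk from infinity must hit the circuit to reach $U_j^2$, and the claim follows.

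For~\eqref{eq-submult}, let $u(z)$ be the probability that a walk from $z$ hits $U$ no later than $X_t$. It is harmonic off $U_j^1$. On the circuit in $U_j^2\setminus U_j^1$ we have $\min u\le H_t(U)$, and so $\max u\le CH_t(U)$. Apply the strong Markov property when the walk first hits the circuit.

The last claim is~\eqref{eq-beurling}, unless $X_t\subset U_j^3$, in which case $\omega_t(U_j^3)=1$.
\end{proof}

\subsection{Finishing the proof}

Given $(M,T)$, the DLA evolves by its usual rule. So, for a set $U$ chosen as a function of $(M,T)$, we can compare the number of particles attaching to $U$ during a period with the sum of $\omega_t(U)$ over that period. We use two standard martingale bounds. Either quantity exceeds $4x$ while the other is at most $x$ with probability at most $e^{-x}$. The number exceeds $x$ while the sum is at most $y$ with probability at most $y/x$.

\begin{proof}[Proof of Proposition~\ref{prop-freeze}]
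Fix $N\ge N_0$ and put $m=2^Nk$. Each assertion below fails with probability at most $Ce^{-N^c}$. These probabilities sum to at most $K^{-10}$ if $A$ is large. We take $A\ge2$, so that $2^{N/4}\ge K^4$ for large $K$.

\medskip\noindent\textit{Step 1: the ring at scale $k$.}
The tower has a ring at a scale $j\in[Kk,K^2k]$, and $\vol(U_j^4)\le2\Lambda j^2$. Apply Lemma~\ref{lem-mass}(a), with $N=N_0$, to its outer cutoff. At most $N_0^Cj<K^3k$ edges of the cluster at time $2^{N_0}k$ meet $U_j^3\supset U_k^3$. This proves (a).

Let $\phi^-$ and $\phi^+$ be the inner and outer cutoffs of the ring at scale $k$. The function $\max(1-\phi^-,\phi^+)$ is $k$-H\"older. It vanishes on $U_k^3\setminus U_k^1$ and equals $1$ off $U_k^4\setminus U_k^0$, which has volume at most $\Lambda k^2$. By Lemma~\ref{lem-mass}(a), at most $N^Ck$ of the first $m$ particles attach to $U_k^3\setminus U_k^2$. The martingale bound and~\eqref{eq-beurling} give
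\begin{equation}\label{eq-neckflux}
\sum_{\sigma\le t<m}H_t(U_k^2)\le N^Ck .
\end{equation}
With $N=N_0$, another use of the martingale bound proves (b).

\medskip\noindent\textit{Step 2: the rings at large scales.}
The tower has at least $N/(5\log_2\Delta)$ rings at scales in $[2^{N/2}k,m]$, and each has $\vol(U_j^4)\le2\Lambda j^2$. Apply Lemma~\ref{lem-mass}(b) to the pairs $(U_j^3,U_j^4)$, with $\zeta=1/(10\log_2\Delta)$. Then use the martingale bound and Lemma~\ref{lem-two}. We obtain a set $S'$ of at least $cN$ of these scales such that
\begin{equation}\label{eq-flux}
\sum_{t<m}H_t(U_j^2)\le Cj,\qquad j\in S'.
\end{equation}
Put $t_j=\lfloor jN^{-1/4}\rfloor$. The whole boundary of $X_{t_j}$ is an arc of length $2t_j$. Apply Lemma~\ref{lem-osc}(b) at time $t_j$, with $x=N^{\beta/8}$, for each scale $j\in[2^{N/2}k,m]$. The inner cutoff of each ring then shows that $X_{t_j}\subset U_j^1$ for all $j\in S'$.

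\medskip\noindent\textit{Step 3: iteration.}
Put $\rho_j=mH_m(U_j^2)/j$. By~\eqref{eq-flux} and monotonicity, $\rho_j\le C$ for $j\in S'$. The times $t_{j'}$ grow at least geometrically, so~\eqref{eq-flux} also gives
\[
\sum_{j'\in S'}t_{j'}H_{t_{j'}}(U_j^2)\le Cj .
\]
So among the $\lceil N^{1/3}\rceil$ elements of $S'$ that follow $j$, if there are that many, some $j'$ satisfies
\[
H_{t_{j'}}(U_j^2)\le CN^{1/4-1/3}\,j/j' .
\]
By~\eqref{eq-submult} for the ring at scale $j'$, we get $\rho_j\le CN^{-1/12}\rho_{j'}\le\rho_{j'}/2$. Starting from $j_*=\min S'$, we can repeat this $cN^{2/3}$ times. Hence $\rho_{j_*}\le C2^{-cN^{2/3}}$.

Finally, $t_{j_*}\ge2K^3k\ge2\sigma$. So~\eqref{eq-neckflux} gives $H_{t_{j_*}}(U_k^2)\le N^Ck/j_*$, and~\eqref{eq-submult} gives $\rho_k\le N^C\rho_{j_*}\le e^{-2\sqrt N}$. Therefore
\[
\sum_{m\le t<2m}\omega_t(U_k^2)\le mH_m(U_k^2)\le ke^{-2\sqrt N}.
\]
The second martingale bound proves (c).
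\end{proof}

\section{Open problems}\label{sec-open}

Theorem~\ref{thm-end} singles out an infinite ray of $X_\infty$. Its growth is closely related to the internal diameter problem~\cite[Problem 8.1]{GP}.

\begin{prob}[The infinite ray]
Does the number of edges of the ray in $X_m$ have a growth exponent? If so, what is it?
\end{prob}

Proposition~\ref{prop-freeze} gives decay like $e^{-\sqrt N}$ over $N$ doublings of time. We expect exponential decay in $N$.

\begin{prob}[Rate of freezing]
For fixed $r$, does $\omega_m(B_r)$ decay like a power of $m$, and with what exponent?
\end{prob}

Our argument needs both the exact law of the cut map and the presence of macroscopic bottlenecks. Other random planar maps have only the second feature, and $\mathbb Z^2$ has neither.

\begin{prob}[Other graphs]
Is DLA one-ended on the uniform infinite planar triangulation? Is it one-ended on $\mathbb Z^2$?
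\end{prob}

\end{document}
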